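\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\tR{\mathcal{R}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\heat{(\partial_t-\Delta)}

\begin{document}

\title[Ricci flow and uniformization without pseudolocality]
{Short time existence of Ricci flow and uniformization without pseudolocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Tam constructed a Ricci flow from a complete metric whose Ricci
curvature is bounded below and whose small balls have almost Euclidean volume,
under a further condition on the sectional curvature. They deduced a case of
Yau's uniformization conjecture. We give a simpler proof of both results, which
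needs neither the further condition nor any pseudolocality theorem. The main
observation is that a conformal completion changes Perelman's entropy by an
amount controlled by the first derivatives of the conformal factor alone. We
also obtain, from one explicit barrier, their theorem that nonnegative
bisectional curvature is preserved when $|\Rm|\le at^{-\theta}$ with $\theta<2$.
\end{abstract}

\maketitle

\section{introduction}

Yau's uniformization conjecture asserts that $\C^m$ is the only noncompact
complex manifold of dimension $m$ which carries a complete K\"ahler metric of
positive bisectional curvature. Suppose that the bisectional curvature is
nonnegative and that the volume growth is maximal. Then the manifold is known to
be biholomorphic to $\C^m$ in the following cases:
\begin{enumerate}
\item[(i)] if the curvature is bounded, by Chau and Tam \cite{ChauTam};
\item[(ii)] if small balls satisfy an almost Euclidean isoperimetric inequality,
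by He \cite{He};
\item[(iii)] if small balls have almost Euclidean volume and the sectional
curvature has a roughly quadratic lower bound, by Lee and Tam \cite{LeeTam};
\item[(iv)] in general, by Liu \cite{Liu}; see \cite{LeeTamChern} for a second
proof.
\end{enumerate}
A proof for positive bisectional curvature, with no volume assumption, has been
announced in \cite{OpenAI}. The purpose of this note is to give a simple proof
of (iii), in the following stronger form. Here $\omega_n$ is the volume of the
unit ball of $\R^n$.

\begin{thm}\label{t-1}
For each $m$ there is $\delta_0>0$ with the following property. Let $(M^m,g_0)$
be a complete noncompact K\"ahler manifold with nonnegative bisectional
curvature and maximal volume growth. If, for some $r_0>0$, every ball of radius
$r_0$ has volume at least $(1-\delta_0)\omega_{2m}r_0^{2m}$, then $M$ is
biholomorphic to $\C^m$.
\end{thm}

This contains Theorem 1.1 and Corollary 2.1 of \cite{LeeTam}. As in that paper,
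the problem is to reduce to (i) by running the Ricci flow from a metric of
unbounded curvature. The flow is provided by Theorem \ref{t-exist}. The next
result, which contains \cite[Theorem 1.2]{LeeTam}, shows that the flow keeps the
structure we need.

\begin{thm}\label{t-2}
Let $g(t)$ be a smooth complete Ricci flow on $M\times[0,T]$ with
$|\Rm|\le at^{-\theta}$, where $a>0$ and $0<\theta<2$. If $g(0)$ is K\"ahler,
then every $g(t)$ is K\"ahler for the same complex structure. If moreover $g(0)$
has nonnegative bisectional curvature, then so does every $g(t)$.
\end{thm}

Let us compare the argument with earlier ones. Following Topping \cite{Topping}
and Hochard \cite{Hochard}, both \cite{He} and \cite{LeeTam} make large domains
complete by a conformal change. They then bound the lifespan of the resulting
flows by the pseudolocality theorem of Perelman \cite{Perelman} or of Tian and
Wang \cite{TW}. These theorems need pointwise curvature bounds, so the conformal
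factor must be built from an exhaustion function with controlled second
derivatives. The shortest proof of Theorem \ref{t-exist} known to us is in the
revised version of \cite{He}, where the sectional curvature assumption is
already removed. It combines Perelman's theorem, an exhaustion function of
Schoen and Yau, a specially designed conformal factor, and the isoperimetric
inequality of Cavalletti and Mondino \cite{CM}.

We use none of these. We work with the entropy, in which the scalar curvature
appears only under an integral. One integration by parts removes the second
derivatives of the conformal factor, so \emph{any} cutoff function with bounded
gradient will do (Lemma \ref{l-conf}). The entropy of $g_0$ is estimated
directly from the volume of balls (Lemma \ref{l-LS}). The resulting bound is
global, so Perelman's monotonicity formula can be used without localization.

For Theorem \ref{t-2}, the proof in \cite{LeeTam} first improves the order of
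vanishing at $t=0$ by an induction. The later maximum principle
\cite{LeeTamMP}, which treats $\theta=1$ and has been sharpened by Flower
\cite{Flower}, also improves it in stages. We compare instead with one explicit
supersolution (Theorem \ref{t-barrier}), of the travelling wave type familiar
from the Fisher--KPP equation. The same comparison replaces the results of Huang
and Tam \cite{HuangTam} and the local estimate of Chen \cite{Chen} used in
\cite{LeeTam}.

Our new contribution lies in the proofs rather than the statements. Besides (i),
which is also the last step in \cite{He,LeeTam,LeeTamChern}, we quote only
standard facts, recalled where they are used. The curvature estimate
\cite[Theorem 1.3]{LeeTam} is a separate matter and is not treated here.

Section 2 contains the existence theorem and the proof of Theorem \ref{t-1}.
Section 3, which does not depend on Section 2, contains the barrier and the
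proof of Theorem \ref{t-2}.

\section{existence of the flow for a short time}

Manifolds are connected and of real dimension $n\ge2$. The Ricci flow is
$\partial_tg=-2\Ric$. We write $d_t$, $B_t(x,r)$ and $V_t(x,r)$ for the
distance, the balls and their volumes at time $t$, and $\tR$ for the scalar
curvature. The following is \cite[Theorem 2.1]{LeeTam} without its hypothesis on
the sectional curvature.

\begin{thm}\label{t-exist}
Given $n$ and $\alpha>0$, there are $\delta_0,c>0$ with the following property.
Let $(M^n,g_0)$ be complete and noncompact, and suppose that for some $L\ge0$
and $r_0>0$:
\begin{enumerate}
\item[(a)] $\Ric(g_0)\ge-L^2$;
\item[(b)] $V_0(x,r)\ge(1-\delta_0)\omega_nr^n$ for all $x\in M$ and $r\le r_0$.
\end{enumerate}
Then there is a smooth complete Ricci flow on $M\times[0,T]$ with $g(0)=g_0$,
where $0<T\le1$ depends only on $n,\alpha,L,r_0$, such that for all $x$ and all
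$t\in(0,T]$
\begin{equation}\label{e-goal}
|\Rm|(x,t)\le\frac\alpha t,\qquad V_t(x,\sqrt t)\ge ct^{n/2}.
\end{equation}
\end{thm}

We first deduce the uniformization theorem.

\begin{proof}[Proof of Theorem \ref{t-1}]
Take $\delta_0$ from Theorem \ref{t-exist} with $n=2m$ and $\alpha=1$. Since
$\Ric(g_0)\ge0$, volume comparison gives (b). Let $g(t)$ be the resulting flow.
By Theorem \ref{t-2}, $g(T)$ is a complete K\"ahler metric with bounded
nonnegative bisectional curvature. Also $d_T\le d_0$ because $\Ric(g(t))\ge0$,
and $d_T\ge d_0-C$ by \eqref{e-shrink} below.

Let $\{x_i\}$ be a maximal subset of $B_0(p,r)$ with mutual $d_0$-distances at
least $D=C+2\sqrt T$. The balls $B_0(x_i,D)$ cover $B_0(p,r)$, so there are at
least $V_0(p,r)/(\omega_nD^n)$ of them. The balls $B_T(x_i,\sqrt T)$ are
disjoint and lie in $B_T(p,r+\sqrt T)$. Hence
\[
V_T(p,r+\sqrt T)\ge\frac{cT^{n/2}}{\omega_nD^n}\,V_0(p,r),
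\]
and $g(T)$ has maximal volume growth. The theorem of Chau and Tam, (i) above,
applies to $g(T)$.
\end{proof}

The proof of Theorem \ref{t-exist} consists of three lemmas on the entropy. For
$\tau>0$ and $\int v^2dV_g=1$, put
\begin{align*}
\overline\W(g,v,\tau)&=\int\left(4\tau|\nabla v|^2-v^2\log v^2\right)dV_g
-\frac n2\log(4\pi\tau)-n,\\
\W(g,v,\tau)&=\overline\W(g,v,\tau)+\tau\int\tR v^2dV_g.
\end{align*}
Let $\bar\mu(g,\tau)$ and $\mu(g,\tau)$ be their infima over compactly supported
smooth, or equivalently Lipschitz, functions $v$. Both are unchanged when $g$
and $\tau$ are multiplied by the same constant.

The first lemma is an almost sharp logarithmic Sobolev inequality. For
$\Ric\ge0$ the sharp inequality is known \cite{BKT,Lu}. We use the
Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Cabre} and Brendle
\cite{Brendle}, applied to the minimizer itself.

\begin{lma}\label{l-LS}
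Let $\e>0$ and $1-\delta_0=e^{-\e/2}$. Under {\rm(a)} and {\rm(b)}, there is
$\tau_0(n,\e,L,r_0)>0$ such that $\bar\mu(g_0,\tau)\ge-\e$ for
$0<\tau\le\tau_0$.
\end{lma}

\begin{proof}
We work in the metric $g=g_0/\tau$. Put $s=8n/\e$ and $r=\tau^{-1/4}$. For
$\tau\le r_0^4$, (b) holds for $g$ up to radius $r$. Below, $o(1)$ tends to $0$
with $\tau$ at a rate depending only on $n,\e,L$.

Let $\Omega\Subset M$ be a smooth domain, and let $\mu_\Omega$ be the infimum of
$\overline\W(g,\cdot,1)$ over normalized functions in $W_0^{1,2}(\Omega)$. It
suffices to prove $\mu_\Omega\ge-\e$. By Rothaus \cite{Rothaus}, the infimum is
attained by some $v\in C(\overline\Omega)$ which is smooth and positive in
$\Omega$ and vanishes on $\partial\Omega$. Write
$v^2=(4\pi)^{-n/2}e^{-f-\mu_\Omega}$. Then $f\to\infty$ at $\partial\Omega$, and
the Euler--Lagrange equation and the normalization read
\begin{equation}\label{e-EL}
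2\Delta f-|\nabla f|^2+f=n,\qquad
\int_\Omega e^{-f}=(4\pi)^{n/2}e^{\mu_\Omega}.
\end{equation}
In particular $f(x_0)\le n$ at a minimum point $x_0$ of $f$.

Put $\Phi_t(x)=\exp_x(2ts\nabla f)$. Given $y\in B(x_0,r)$, let $x\in\Omega$
minimize $f+d^2(\cdot,y)/4s$, and let $\gamma:[0,1]\to M$ be a minimal geodesic
from $x$ to $y$. The first variation gives $\gamma(t)=\Phi_t(x)$. Comparing $x$
with $x_0$, and using $f(x)\ge f(x_0)$, we get
\begin{equation}\label{e-contact}
|\gamma'|\le r,\qquad
f(x)+s|\nabla f|^2(x)\le n+\frac{d^2(x_0,y)}{4s}.
\end{equation}
By the second variation there is no focal point before $t=1$, so the Jacobian
$j(t)$ of $\Phi_t$ at $x$ is positive on $[0,1)$. The traced Riccati equation
gives
\[
(j^{1/n})''\le-\tfrac1n\Ric(\gamma',\gamma')\,j^{1/n}\le b^2j^{1/n},
\qquad b=(L+1)\tau^{1/4}.
\]
Since $j(0)=1$ and $j'(0)=2s\Delta f$, it follows that
\[
j(1)^{1/n}\le\frac{\sinh b}{b}\Big(b\coth b+\frac{2s}n\Delta f\Big).
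\]
Apply the inequality $z\le(1+s)e^{z/(1+s)-1}$ to the bracket. By \eqref{e-EL}
and \eqref{e-contact},
\begin{align*}
j(1)&\le(1+o(1))(1+s)^n\exp\frac{s(2\Delta f-n)}{1+s}\\
&=(1+o(1))(1+s)^n\exp\Big(\frac{f+s|\nabla f|^2}{1+s}-f\Big)\\
&\le(1+o(1))(1+s)^n\exp\Big(\frac n{1+s}+\frac{d^2(x_0,y)}{4s(1+s)}-f(x)\Big).
\end{align*}
The map $\Phi_1$ sends the set of all such points $x$ onto $B(x_0,r)$. So the
area formula gives
\[
\int_{B(x_0,r)}\exp\Big(-\frac{d^2(x_0,y)}{4s(1+s)}\Big)dV(y)
\le(1+o(1))(1+s)^ne^{n/(1+s)}(4\pi)^{n/2}e^{\mu_\Omega}.
\]
The integrand is a decreasing function of the distance. By (b), the left side is
at least $1-\delta_0$ times the corresponding Euclidean integral, which is
$(1-o(1))(4\pi s(1+s))^{n/2}$. Therefore
\[
\mu_\Omega\ge-\frac\e2-\frac n2\log\Big(1+\frac1s\Big)-\frac n{1+s}-o(1)
\ge-\frac{3\e}4-o(1).\qedhere
\]
\end{proof}

The next lemma is the main point. No bound on $\nabla^2\phi$ enters the
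estimate.

\begin{lma}\label{l-conf}
Let $(M^n,g)$ satisfy $\tR\ge-nL^2$ and $\bar\mu(g,\tau)\ge-\e$ for
$0<\tau\le\tau_0$. Let $\phi\in C_c^\infty(M)$ satisfy $0\le\phi\le1$ and
$|\nabla\phi|\le1$, and let $U$ be a component of $\{\phi>0\}$. Then
$h=\phi^{-2}g$ is complete on $U$, its curvature and all covariant derivatives
of its curvature are bounded, and
\[
\mu(h,\tau)\ge-2n\e-C(n,\e,L)\,\tau\qquad\text{for }0<\tau\le\tau_0.
\]
\end{lma}

\begin{proof}
The function $\psi=\log\phi$ is proper on $U$ and $|\nabla\psi|_h\le1$, so $h$
is complete. If $\{e_i\}$ is a local $g$-orthonormal frame on $M$, then the
$h$-orthonormal frame $\{\phi e_i\}$ and its connection coefficients extend
smoothly across $\partial U$. Hence so do the components of each
$\nabla^k\Rm(h)$. They are bounded because $\overline U$ is compact.

Let $v\in C_c^\infty(U)$ with $\int v^2dV_h=1$, and put $w=\phi^{-n/2}v$, so
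that $w^2dV_g=v^2dV_h$. Unmarked quantities refer to $g$. Put
$I=\int\phi^2|\nabla w|^2$. We have
\begin{gather*}
\tR_h=\phi^2\tR+2(n-1)\phi\Delta\phi-n(n-1)|\nabla\phi|^2,\\
|\nabla v|_h^2\,dV_h=\big|\phi\nabla w+\tfrac n2w\nabla\phi\big|^2dV_g.
\end{gather*}
Integrating the term with $\Delta\phi$ by parts, we obtain
\begin{equation}\label{e-energy}
\begin{split}
\int(4|\nabla v|_h^2&+\tR_hv^2)\,dV_h\\
&=4I+\int\Big(4\phi w\la\nabla w,\nabla\phi\ra
+\big(\phi^2\tR-(n-2)|\nabla\phi|^2\big)w^2\Big)\\
&\ge4I-4\sqrt I-n-nL^2\ \ge\ 4e^{-\e}I-C.
\end{split}
\end{equation}

Next we cut $w$ into pieces on which $\phi$ is nearly constant. Fix an even
function $\chi\in C_c^\infty(-\e,\e)$ with $\int\chi^2=1$. For $s\in\R$ put
$w_s=\chi(\psi-s)w$ and $m_s=\int w_s^2$. Then
\begin{gather*}
\int_\R w_s^2\,ds=w^2,\qquad \int_\R m_s\,ds=1,\qquad
\int_\R s\,m_s\,ds=\int\psi w^2,\\
\int_\R\phi^2|\nabla w_s|^2ds
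=\phi^2|\nabla w|^2+w^2|\nabla\phi|^2\int_\R(\chi')^2.
\end{gather*}
On the support of $w_s$ we have
$\tau_s:=e^{2s-3\e}\tau\le e^{-\e}\tau\phi^2\le\tau_0$. So when $m_s>0$, the
bound $\bar\mu(g,\tau_s)\ge-\e$ gives
\[
\int w_s^2\log\frac{w_s^2}{m_s}\le4e^{-\e}\tau\int\phi^2|\nabla w_s|^2
-m_s\Big(\frac n2\log(4\pi\tau)+n+ns-2n\e\Big),
\]
where we used $\frac{3n}2+1\le2n$. Jensen's inequality for the probability
measure $m_s\,ds$ gives $w^2\log w^2\le\int_\R w_s^2\log(w_s^2/m_s)\,ds$.
Integrating in $s$, we conclude that
\begin{align*}
\int v^2\log v^2\,dV_h&=\int w^2(\log w^2+n\psi)\\
&\le4e^{-\e}\tau I+C\tau-\frac n2\log(4\pi\tau)-n+2n\e.
\end{align*}
Together with \eqref{e-energy}, this is $\W(h,v,\tau)\ge-2n\e-C\tau$.
\end{proof}

We now recall Perelman's entropy formula \cite[\S\S3, 9]{Perelman}; for the
noncompact case see \cite[\S7]{CTY}, \cite[\S4]{Zhang} and \cite[\S4]{Huang}.
Let $h(t)$, $t_0\le t\le t_1$, be a complete Ricci flow with positive
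injectivity radius, whose curvature and its covariant derivatives are bounded.
Then
\begin{equation}\label{e-mono}
\mu(h(t),\tau)\ge\mu(h(t_0),\tau+t-t_0).
\end{equation}
If $u=(4\pi\tau)^{-n/2}e^{-f}$, with $\tau=t_1-t$, is a conjugate heat kernel
with pole at time $t_1$, then $W(t)=\W(h(t),\sqrt u,\tau)$ satisfies
\begin{equation}\label{e-W}
\mu(h(t),\tau)\le W\le0,\qquad
W'=2\tau\int\Big|\Ric+\nabla^2f-\frac h{2\tau}\Big|^2u\,dV.
\end{equation}

The third lemma is a known consequence, going back to Perelman; compare Lee,
Naber and Neumayer \cite[\S3]{LNN}. We include its proof.

\begin{lma}\label{l-gap}
Given $n$ and $\alpha>0$, there are $\e_1\in(0,1]$ and $c>0$ with the following
property. Let $(N^n,h)$ be complete, with the curvature and all its covariant
derivatives bounded. Suppose $\mu(h,\tau)\ge-\e_1$ for $0<\tau\le2T$. Then $h$
is the initial metric of a complete Ricci flow on $[0,T]$ which satisfies
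\eqref{e-goal}.
\end{lma}

\begin{proof}
For any complete metric,
\begin{equation}\label{e-nc}
\mu(\cdot,r^2)\ge-1\ \text{ and }\ |\Rm|\le\alpha r^{-2}
\quad\Longrightarrow\quad V(x,r)\ge c(n,\alpha)r^n.
\end{equation}
Indeed, let $v$ be the normalization of $(r-d(x,\cdot))_+$. Volume comparison
gives $r^2\int|\nabla v|^2\le4V(x,r)/V(x,r/2)\le C$, and Jensen's inequality
gives $-\int v^2\log v^2\le\log V(x,r)$. So $-1\le C+\log(r^{-n}V(x,r))$. By
\cite{CGT}, the injectivity radius is then at least $c'(n,\alpha)r$. In
particular that of $h$ is positive.

Let $h(t)$ be Shi's solution \cite{Shi}, which exists as long as its curvature
stays bounded. By \eqref{e-mono}, $\mu(h(t),\tau)\ge-\e_1$ for $t,\tau\le T$.
In view of \eqref{e-nc}, it suffices to show that the continuous function
$t\sup_N|\Rm|$ does not reach $\alpha$ at any time $t\le T$.

Suppose this fails for a sequence of flows with $\e_1\to0$. Rescale each flow so
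that the value $\alpha$ is first reached at $t=1$, and choose a base point where
$|\Rm|\ge\alpha/2$ at that time. By \eqref{e-nc} and Hamilton's compactness
theorem \cite{Hamilton95}, a subsequence converges to a complete flow $h(t)$,
$0<t\le1$, which satisfies \eqref{e-goal} and is not flat at $t=1$. Compactly
supported test functions can be transplanted to the approximating flows, so
$\mu(h(t),\tau)\ge0$ for $t,\tau\le1$.

By Shi's estimates, \eqref{e-W} applies on $[\frac12,1]$. It gives $W\equiv0$,
so $\Ric+\nabla^2f=h/2\tau$ with $\tau=1-t$. Equivalently,
$\partial_t(h/\tau)=\mathcal L_{\nabla f}(h/\tau)$. Since $\nabla^2f$ is bounded
locally uniformly in $t<1$, the field $\nabla f$ grows at most linearly and is
complete. Thus the metrics $h(t)/\tau$ are all isometric, and $\tau\sup|\Rm|$ is
constant. Letting $t\to1$ shows that this constant is zero. So the limit is
flat, a contradiction.
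\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exist}]
Take $\e_1$ and $c$ from Lemma \ref{l-gap}, put $\e=\e_1/(2n+1)$, and take
$\delta_0$ from Lemma \ref{l-LS}. Fix $p\in M$. Since $g_0$ is complete, there
are $\phi_k\in C_c^\infty(M)$ with $0\le\phi_k\le1$, $|\nabla\phi_k|\le1$ and
$\phi_k=1$ on $B_0(p,k)$. Let $h_k=\phi_k^{-2}g_0$ on the component of
$\{\phi_k>0\}$ containing $p$. By Lemmas \ref{l-LS} and \ref{l-conf}, there is
$T=T(n,\alpha,L,r_0)\in(0,1]$ with $\mu(h_k,\tau)\ge-\e_1$ for all $k$ and all
$\tau\le2T$. Lemma \ref{l-gap} gives complete flows $h_k(t)$ on $[0,T]$
satisfying \eqref{e-goal}.

On any compact set, $h_k=g_0$ for large $k$. By Corollary \ref{c-local} below,
the curvature of $h_k(t)$ is locally bounded on $M\times[0,T]$, uniformly in
$k$. So are its derivatives, by Shi's local estimates in the form valid up to
$t=0$ \cite[Chapter 3]{MT}. Hence a subsequence converges smoothly on compact
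subsets of $M\times[0,T]$ to a Ricci flow $g(t)$ with $g(0)=g_0$. Since
$h_k\ge g_0$, \eqref{e-shrink} gives $d_{h_k(t)}\ge d_0-C\sqrt t$. Therefore
$g(t)$ is complete, the balls $B_{h_k(t)}(x,\sqrt t)$ stay in a fixed compact
set, and \eqref{e-goal} passes to the limit.
\end{proof}

\section{preservation of the K\"ahler and curvature conditions}

Throughout this section, $g(t)$ is a smooth complete Ricci flow on
$M^n\times[0,T]$ with
\begin{equation}\label{e-hyp}
|\Rm|\le a\lambda^2,\qquad\lambda=t^{-\theta/2},\qquad
1\le\theta<2,\qquad T\le1.
\end{equation}
Theorem \ref{t-2} reduces to this case by rescaling and, if $\theta<1$,
replacing $\theta$ by $1$.

We say that $\heat u\le F$ at a point \emph{in the barrier sense} if, for every
$\eta>0$, some smooth function touches $u$ from below at that point and
satisfies the inequality there up to $\eta$. For the reverse inequality the
function touches from above. Perelman's distance estimates
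\cite[Lemma 8.3]{Perelman}, applied at the scale $1/\lambda\le1$, give a
constant $C=C(n,a,\theta)$ such that
\begin{gather}
\heat d_t(p,\cdot)\ge-C\lambda\quad
\text{in the barrier sense where }d_t(p,\cdot)\ge1,\label{e-dist}\\
d_t\ge d_0-Ct^{1-\theta/2}.\label{e-shrink}
\end{gather}

\begin{thm}\label{t-barrier}
Assume \eqref{e-hyp} and let $b>0$. Let $u$ be continuous on $M\times[0,T]$.
Suppose that, for $t>0$, we have $u\le a\lambda^2$ and
\[
\heat u\le b|\Rm|\,u\quad\text{in the barrier sense wherever }u>0.
\]
If $u(\cdot,0)\le0$ on $B_0(p,R)$, then for some $A=A(n,a,b,\theta)$
\[
u(p,t)\le at^{-\theta}\exp\big(At^{1-\theta}-(R-2)t^{-\theta/2}\big).
\]
In particular, if $u(\cdot,0)\le0$ on $M$, then $u\le0$ everywhere.
\end{thm}

\begin{proof}
Fix a smooth function $G$ on $[0,\infty)$ with $G=2$ on $[0,1]$, $G(s)\ge s$,
$0\le G'\le1$ and $G''\le1$. Put
\[
\rho=G(d_t(p,\cdot))+At^{1-\theta/2},\qquad
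w=a\lambda^2e^{\lambda(\rho-R)}.
\]
We must show that $u\le w$. By \eqref{e-dist} and \eqref{e-shrink}, we may
choose $A$ so large that $\heat\rho\ge(ab+3)\lambda$ and
$\rho\ge d_0(p,\cdot)$. Note that $|\nabla\rho|\le1$, $\lambda'<0$ and
$\theta/t\le2\lambda^2$. So where $\rho\le R$ we have, in the barrier sense,
\[
\frac{\heat w}w=-\frac\theta t+\lambda'(\rho-R)+\lambda\heat\rho
-\lambda^2|\nabla\rho|^2\ge ab\lambda^2\ge b|\Rm|.
\]
Where $\rho\ge R$ we have $w\ge a\lambda^2\ge u$.

Thus the set $\{u>w\}$ lies in $\{\rho<R\}$, hence in the compact set
$K=\overline{B_0(p,R)}\times[0,T]$. Take $E>b\max_K|\Rm|$. Since $w>0$ and
$u\le0$ on $K\cap\{t=0\}$, if $u>w$ somewhere then $e^{-Et}(u-w)$ attains a
positive maximum at a point of $K$ with $t>0$ and $\rho<R$. Applying
$\partial_t-\Delta$ to the touching functions at that point gives
\[
E(u-w)\le b|\Rm|(u-w),
\]
which is impossible. The last assertion follows by letting $R\to\infty$.
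\end{proof}

The first application is the local estimate of Chen \cite{Chen} and Simon
\cite{Simon}, in the form used in Section 2.

\begin{cor}\label{c-local}
Assume \eqref{e-hyp} with $\theta=1$. If $|\Rm(g(0))|\le E$ on $B_0(p,3)$, where
$E>0$, then $|\Rm|(p,t)\le C(n,a,E)$ for all $t\in[0,T]$.
\end{cor}

\begin{proof}
Where $\Rm\ne0$ we have $\heat|\Rm|\le c_n|\Rm|^2$. For $t\le1/(2c_nE)$ put
$y=E/(1-c_nEt)\le2E$ and $u=|\Rm|-y$. Where $u>0$,
\[
\heat u\le c_n(|\Rm|^2-y^2)\le2c_n|\Rm|\,u.
\]
Theorem \ref{t-barrier} gives $|\Rm|(p,t)\le2E+at^{-1}e^{A-1/\sqrt t}\le C$. For
later times use $|\Rm|\le a/t$.
\end{proof}

It remains to apply Theorem \ref{t-barrier} to $|\nabla J|^2$ and to the
distance from $\Rm$ to a cone. The first choice uses a familiar commutation
formula; see Kotschwar \cite{Kotschwar} for its use in the study of holonomy.
The second is the device behind Hamilton's maximum principle \cite{Hamilton86}.
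Let $D_t$ be the derivation of the tensor algebra which is $\partial_t$ on
functions and $D_tX=\partial_tX-\Ric(X)$ on vector fields. Then $D_tg=0$.

\begin{proof}[Proof of Theorem \ref{t-2}]
\emph{The K\"ahler condition.} Let $J_0$ be the complex structure. Solve
\[
(D_t-\Delta)J=0,\qquad J(0)=J_0
\]
as follows. On an exhaustion of $M$ by smooth bounded domains, solve this linear
system with zero boundary values and with $J_0$ cut off near the boundary. The
solutions satisfy $\heat|J|^2=-2|\nabla J|^2$, so $|J|^2\le n$. Local parabolic
estimates then give a smooth limit $J$ on $M\times[0,T]$ with the same bound.

By Shi's estimates, $|\nabla^k\Rm|\le C_k\lambda(t)^{k+2}$ on the time interval
$[t-\lambda(t)^{-2}/4,t]$. After rescaling by $\lambda(t)^2$ and pulling back by
the exponential map at any point, the system therefore has uniformly controlled
coefficients on a cylinder of fixed size. The interior gradient estimate gives
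$|\nabla J|^2\le C\lambda^2$.

Let $\{e_i\}$ be an orthonormal frame and let $R(X,Y)$ denote the curvature
acting on tensors. For any tensor $S$, the variation of the connection together
with the second Bianchi identity, and the Ricci identity, give respectively
\begin{align*}
[D_t,\nabla]_XS&=\nabla_{\Ric(X)}S+\textstyle\sum_i(\nabla_iR)(e_i,X)S,\\
[\Delta,\nabla]_XS&=\nabla_{\Ric(X)}S+\textstyle\sum_i(\nabla_iR)(e_i,X)S
+2\sum_iR(e_i,X)\nabla_iS.
\end{align*}
The terms containing $\nabla R$ cancel in the difference. Hence
\[
\heat|\nabla J|^2\le c_n|\Rm|\,|\nabla J|^2.
\]
Since $\nabla J=0$ at $t=0$, Theorem \ref{t-barrier}, with $a$ enlarged, gives
$\nabla J\equiv0$. Then $D_tJ=\Delta J=0$, so $J$ remains orthogonal with
$J^2=-1$. Thus $(g(t),J)$ is K\"ahler. In particular $J$ commutes with $\Ric$,
and $\partial_tJ=D_tJ+[\Ric,J]=0$. So $J=J_0$.

\emph{The bisectional curvature.} At each point let $\mathcal C$ be the closed
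convex cone of algebraic K\"ahler curvature tensors with nonnegative bisectional
curvature. It is invariant under parallel transport by $\nabla$ and by $D_t$,
since both preserve $g$ and $J$. We have $(D_t-\Delta)\Rm=Q(\Rm)$, where $Q$ is
Hamilton's quadratic expression. By the algebraic lemma of Bando and Mok
\cite{Bando,Mok} (see also \cite{Wilking}), the ordinary differential equation
$S'=Q(S)$ preserves $\mathcal C$. Put
$u=\operatorname{dist}(\Rm,\mathcal C)\le|\Rm|$.

At a point where $u>0$, let $P\in\mathcal C$ be nearest to $\Rm$, and put
$N=(\Rm-P)/u$. Then $|P|\le|\Rm|$, $\la N,P\ra=0$ and $\la N,\cdot\ra\le0$ on
$\mathcal C$. Invariance of $\mathcal C$ gives $\la N,Q(P)\ra\le0$. Extend $N$
by parallel transport along radial geodesics, and then by $D_tN=0$. The smooth
function $\la\Rm,N\ra$ touches $u$ from below. At the given point $\nabla N=0$
and $\Delta N=0$, so
\[
\heat\la\Rm,N\ra=\la Q(\Rm),N\ra\le\la Q(\Rm)-Q(P),N\ra\le c_n|\Rm|\,u.
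\]
Since $u=0$ at $t=0$, Theorem \ref{t-barrier} gives $u\equiv0$.
\end{proof}

\end{document}
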